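\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LCob}{\mathcal{LC}ob}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ideg}{\text{\rm i-deg}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\Zt}{\widetilde{Z}}

\title{Bottom knots and the upper tree reduction of the LMO functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a handlebody bounded by a surface, J. Levine defined a filtration of the monoid of homology cobordisms of the surface, together with a sequence of Johnson-type homomorphisms. A. Vera proved that both can be read in the upper part of the tree reduction of the LMO functor. In this paper we give a short direct proof of this theorem. We glue the handlebody to the cobordism and evaluate the LMO functor on knots in the resulting manifold. The proof uses only the formal properties of the functor and one of its coefficients. It needs neither clasper calculus nor the known relations of the LMO functor with Milnor invariants and Johnson homomorphisms.
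\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a compact connected oriented surface $\Sigma$ whose boundary is a circle. The monoid $\mathcal{C}$ of homology cobordisms of $\Sigma$, which contains the mapping class group, acts on the nilpotent quotients of $\pi_1(\Sigma)$. The Johnson homomorphisms record this action one degree at a time. Once a handlebody $V$ with $\Sigma\subseteq\partial V$ is fixed, one can also ask how deep the images of the meridians of $V$ lie in the lower central series of $\pi_1(V)$. In this way J. Levine \cite{Lev01,Lev06} obtained the \emph{Johnson-Levine filtration} $\{J_k^L\mathcal{C}\}_{k\geq1}$ and the \emph{Johnson-Levine homomorphisms} $\tau_k^L$.

Invariants of a different origin are provided by the \emph{LMO functor} $\Zt$ of D. Cheptea, K. Habiro and G. Massuyeau \cite{CHM}, which assigns series of Jacobi diagrams to Lagrangian cobordisms. Its tree reduction has been related to classical invariants in several steps. N. Habegger and G. Masbaum \cite{HM} found the Milnor invariants of string links in the tree reduction of the Kontsevich integral, and I. Moffatt \cite{Mof} extended this to homology balls. From there it was deduced in \cite[Theorem 8.19]{CHM} that, for a homology cylinder, the leading tree term of $\Zt$ is the first non-vanishing Johnson homomorphism.

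In \cite[Theorem 5.4]{Ver}, A. Vera considered the \emph{upper tree reduction} $\Zt^{Y,t,+}$, made of the trees whose legs all refer to the top surface. He showed that it induces the Johnson-Levine filtration and that its leading term is $\tau_k^L$. His proof is a reduction to homology cylinders. It first compares the Johnson and Johnson-Levine filtrations up to $Y_k$-equivalence, using claspers, quasi-Lie algebras, the Milnor-Johnson correspondence and T. Cochran's realization of Milnor invariants. It then applies \cite[Theorem 8.19]{CHM}.

The purpose of this paper is to prove Vera's theorem without any of these results. Given a cobordism $M$, we form the manifold $W=V\cup M$, whose tree-level invariant is exactly $\Zt^{Y,t,+}(M)$. The exterior of a bottom knot in $W$ is again a Lagrangian cobordism, and the trees with exactly one leg on the knot form a Lie series $\theta$. Functoriality gives one gluing identity for $\theta$, which we apply three times: $\theta$ is a homotopy invariant; to leading order it turns group commutators into Lie brackets; and on the meridians of the top surface it gives the leading trees of $W$, rooted at a leg. The theorem follows from these three facts. We do not reprove the comparison of filtrations in \cite{Ver}, which is of independent interest. The overall sign in the theorem depends on a convention, discussed in Remark \ref{sign}.

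The idea of extracting Lie series from the LMO functor by means of bottom knots is due to G. Massuyeau \cite[Section 5]{Mas}, who used knots in $\Sigma\times[-1,1]$ to construct a symplectic expansion of $\pi_1(\Sigma)$. It descends from \cite[Section 12]{HM}, where longitudes are treated by adding a strand, and from D. Bar-Natan's work on link homotopy \cite{BN}. A. Vera later used Massuyeau's expansion to study the alternative Johnson homomorphisms of mapping classes \cite{Ver2}. Our contribution is to place the knots in $W$ itself, and to notice that the required properties then follow formally from functoriality.

The paper is arranged as follows. Sections \ref{sec2} and \ref{sec3} recall the Johnson-Levine homomorphisms and the properties of the LMO functor that we use. Section \ref{sec4} establishes the three facts about $\theta$, and Section \ref{sec5} deduces the theorem.

\medskip

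\noindent\textbf{Notation.} We write $\Gamma_1G=G$ and $\Gamma_{r+1}G=[G,\Gamma_rG]$, with $[u,v]=uvu^{-1}v^{-1}$. The graded Lie ring $\bigoplus_r\Gamma_rG/\Gamma_{r+1}G$ is denoted by $\gr\, G$. Loops are composed from left to right. The subscripts $\#$ and $*$ indicate induced maps on $\pi_1$ and on $H_1(\,\cdot\,;\mathbb{Z})$.

\section{Johnson-Levine homomorphisms}\label{sec2}

\subsection{The Johnson-Levine filtration}

Let $g$ be the genus of $\Sigma=\Sigma_{g,1}$ and let $\iota:\Sigma\hookrightarrow V=V_g$ be the inclusion into the boundary of the standard handlebody. Fix a base point on $\partial\Sigma$ and put $\pi=\pi_1(\Sigma)$, $\pi'=\pi_1(V)$ and $H'=H_1(V)$. We use the based meridians $\alpha_j$ and parallels $\beta_j$ of \cite{CHM,Ver}. Their homology classes $a_j,b_j$ have intersection numbers $\omega(a_i,b_j)=\delta_{ij}$. The group $\mathbb{A}=\ker\iota_\#$ is normally generated by the $\alpha_j$, the group $A=\ker\iota_*$ has basis $a_1,\ldots,a_g$, and the classes $x_j:=\iota_*(b_j)$ form a basis of $H'$. Since $\pi'$ is free, $\gr\,\pi'$ is the free Lie ring $\Lie(H')$, which has no torsion.

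A \emph{homology cobordism} is a compact oriented $3$-manifold $M$ with an orientation-preserving homeomorphism $m:\partial(\Sigma\times[-1,1])\to\partial M$ whose top and bottom restrictions $m_\pm:\Sigma\to M$ are homology isomorphisms. By Stallings' theorem \cite{Sta}, $m_\pm$ induce isomorphisms on all the quotients by the lower central series. Hence $m_{-,\#}^{-1}\circ m_{+,\#}$ defines an automorphism $\rho_k(M)$ of $\pi/\Gamma_{k+1}\pi$. Set
\begin{align*}
\mathcal{ILC}&:=\{M\in\mathcal{C}\ |\ m_{+,*}|_A=m_{-,*}|_A\},\\
J_k^L\mathcal{C}&:=\{M\in\mathcal{ILC}\ |\ \iota_\#\rho_k(M)(\alpha)=1\in\pi'/\Gamma_{k+1}\pi'\text{ for all }\alpha\in\mathbb{A}\}.
\end{align*}
In particular $J_1^L\mathcal{C}=\mathcal{ILC}$. For $M\in J_k^L\mathcal{C}$, the \emph{$k$-th Johnson-Levine homomorphism} is the linear map
\[
\tau_k^L(M):A\longrightarrow\Gamma_{k+1}\pi'/\Gamma_{k+2}\pi'=\Lie_{k+1}(H'),\qquad a_j\longmapsto\iota_\#\rho_{k+1}(M)(\alpha_j).
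\]
As the $\alpha_j$ normally generate $\mathbb{A}$, it vanishes if and only if $M\in J_{k+1}^L\mathcal{C}$. We identify $H'$ with $A^*$ by $\iota_*(h)\mapsto\omega(\cdot,h)$, so that
\begin{equation}\label{tensor}
\tau_k^L(M)=\sum_{j=1}^g x_j\otimes\tau_k^L(M)(a_j)\ \in H'\otimes\Lie_{k+1}(H').
\end{equation}

\subsection{Diagrammatic version}

A \emph{Jacobi diagram} is a finite unitrivalent graph with oriented trivalent vertices and colored univalent vertices (\emph{legs}). We consider rational series of such diagrams modulo the AS, IHX and multilinearity relations. They are multiplied by disjoint union $\sqcup$, with unit $\varnothing$, and graded by the number $\ideg$ of trivalent vertices. A \emph{tree} is a connected and simply connected diagram. A \emph{strut} is a tree of $\ideg$ $0$; we write $s(c,c')$ for the strut with colors $c$ and $c'$.

Rooted trees whose other legs are colored by $x_1,\ldots,x_g$ are identified with elements of $\Lie:=\Lie(H')\otimes\mathbb{Q}$ in the usual way. If the tree is drawn with its root at the bottom and counterclockwise orientations, a vertex with left branch $u$ and right branch $v$ stands for $[u,v]$. Thus $\ideg$ $k$ corresponds to Lie degree $k+1$.

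For a tree $T$ colored by $x_1,\ldots,x_g$, let $\partial_jT\in\Lie$ be the sum, over its $x_j$-colored legs, of $T$ rooted at that leg. On linear combinations of trees of $\ideg$ $k$, define
\[
\eta_k(T):=\sum_{j=1}^g x_j\otimes\partial_jT\ \in H'\otimes\Lie_{k+1}.
\]
This map is injective: coloring the root of $\partial_jT$ by $x_j$ and summing over $j$ returns $(k+2)T$. The \emph{diagrammatic version} of $\tau_k^L(M)$ is $\eta_k^{-1}(\tau_k^L(M))$.

\section{The LMO functor}\label{sec3}

\subsection{Lagrangian cobordisms and bottom knots}

We follow \cite[Section 2]{CHM}. Let $N$ be a cobordism with top surface $\Sigma_{g,1}$ and bottom surface $\Sigma_{f,1}$, embedded by $m_+$ and $m_-$. It is \emph{Lagrangian} if $m_{+,*}(A)\subseteq m_{-,*}(A)$ and $H_1(N)=m_{-,*}(A)+\mathrm{Im}(m_{+,*})$, where $A$ is spanned by the meridians of the relevant surface. These cobordisms are the morphisms $g\to f$ of a monoidal category $\LCob$. In $P\circ N$ the cobordism $N$ is stacked on top of $P$, and $\otimes$ is juxtaposition. We have $\mathcal{ILC}\subseteq\LCob(g,g)$ and $V_n=V_1^{\otimes n}\in\LCob(n,0)$, where $V_0$ is the cube.

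Attaching $2$-handles along the curves $m_+(\beta_j)$ and $m_-(\alpha_i)$ presents $N$ as the exterior of a framed oriented tangle $\gamma^+\cup\gamma^-$ in a manifold $B$. The cobordism is Lagrangian if and only if $B$ is a homology cube and the linking matrix of $\gamma^+$ is zero \cite[Lemma 2.12]{CHM}. The oriented meridian and longitude of $\gamma_j^+$ are $m_+(\beta_j)$ and $m_+(\alpha_j)$; those of $\gamma_i^-$ are $m_-(\alpha_i)$ and $m_-(\beta_i)$. The meridians form a basis of $H_1(N)$, in which the coordinates of a loop are its linking numbers with the components of the tangle.

Let $W\in\LCob(g,0)$ be presented by $(B,\gamma^+)$. A \emph{bottom tangle} in $W$ is a choice of bottom components $\gamma^-_1,\ldots,\gamma_n^-$ in $W$, that is, of disjoint framed arcs joining the standard pairs of points of the bottom square \cite{Hab}. We use the same letter for the tangle and for its exterior, which is a cobordism $N\in\LCob(g,n)$ with $V_n\circ N=W$. If $n=1$ we speak of a \emph{bottom knot}. Taking the bottom square as base point, a bottom knot represents an element of $\pi_1(W)$, and every element arises in this way. The components of the tangle $\Id_n$ in $V_n$ are the cores of the handles; they represent a free basis $y_1,\ldots,y_n$ of $\pi_1(V_n)$.

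By the definition of composition, if $K$ is a bottom knot in $X\in\LCob(n,0)$ and $N\in\LCob(g,n)$, then \emph{$K\circ N$ is the same knot, regarded in the larger manifold $X\circ N$}.

\subsection{The tree reduction}

In the target category of $\Zt$, a morphism $g\to f$ is a series of Jacobi diagrams colored by $1^+,\ldots,g^+$ and $1^-,\ldots,f^-$, with no strut $s(i^+,j^+)$. The composite $D\circ E$ is the sum of all ways of gluing the $i^+$-legs of $D$ bijectively to the $i^-$-legs of $E$, for all $i$. The identity is $\exp_\sqcup\sum_is(i^+,i^-)$, and $\otimes$ is disjoint union with shifted colors. Diagrams containing a loop form an ideal for all these operations, and \emph{from now on we set them equal to zero}. We denote by $Z$ the resulting reduction of $\Zt$.

The functor depends on a Drinfeld associator and on a parenthesization of the handles of each surface. We fix these arbitrarily for the cobordism under study. On the auxiliary surfaces below, the parenthesization is the one dictated by the tensor products. We use only the following properties.

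\begin{itemize}
\item[(Z1)] $Z$ is a functor and preserves $\otimes$ \cite[Section 4]{CHM}.
\item[(Z2)] $Z(N)$ is the exponential of a series of trees $\log Z(N)$. The strut part of $\log Z(N)$ is $\frac12\sum_{c,c'}\lk(c,c')\,s(c,c')$, where the color $i^\pm$ stands for the component $\gamma_i^\pm$ \cite[Lemma 4.12]{CHM}.
\item[(Z3)] Let $\mu\in\LCob(2,1)$ be the multiplication cobordism. It is a bottom knot in $V_2$ which runs from right to left through the two handles, and so represents $y_2y_1$. The $\ideg$ $1$ part of $\log Z(\mu)$ is $-\frac12[1^+,2^+]$, with root colored $1^-$ \cite[Section 5.3]{CHM}.
\end{itemize}

The values in \cite[Section 5.3]{CHM} are computed with an even associator. This is no restriction for (Z3), because all associators agree modulo $\ideg\geq2$ and no step in the construction of $\Zt$ lowers $\ideg$.

The series $\log Z(V_1)$ has no strut, and a tree of positive $\ideg$ with only one color vanishes by AS. Therefore $Z(V_n)=\varnothing$ for all $n$. By (Z1), capping off some bottom handles of a cobordism with copies of $V_1$ just kills the diagrams which carry the corresponding colors $i^-$.

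\section{The Lie series of a bottom knot}\label{sec4}

Throughout this section $W\in\LCob(g,0)$. We write $x_j$ for the color $j^+$, and we use the same letter $\Lie$ for the degree completion of $\Lie$. In $V_1\otimes W$ the handles are numbered $0,1,\ldots,g$.

\subsection{A gluing identity}

For a bottom knot $K$ in $W$, let $\theta(K)$ be the part of $\log Z(K)$ made of the trees with exactly one $1^-$-leg. With this leg as the root, $\theta(K)$ is an element of $\Lie$. By (Z2),
\begin{equation}\label{linear}
\theta(K)=\sum_{j=1}^g\lk(K,\gamma_j^+)\,x_j+(\deg\geq2).
\end{equation}
The part of $Z(K)$ with no $1^-$-leg is $Z(V_1\circ K)=Z(W)$. Hence the part with exactly one such leg is $Z(W)\sqcup\theta(K)$.

Now let $K$ be a bottom knot in $X\in\LCob(n,0)$ and let $N\in\LCob(g,n)$. Keeping the terms with exactly one $1^-$-leg in $Z(K\circ N)=Z(K)\circ Z(N)$, we obtain
\begin{equation}\label{glue}
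Z(X\circ N)\sqcup\theta(K\circ N)=\big(Z(X)\sqcup\theta(K)\big)\circ Z(N).
\end{equation}
The factor $Z(X\circ N)$ is invertible for $\sqcup$, so this identity determines $\theta(K\circ N)$.

\subsection{Homotopy invariance}

\begin{lemma}\label{homotopy}
The series $\theta(K)$ depends only on the class of $K$ in $\pi_1(W)$.
\end{lemma}

\begin{proof}
Homotopic bottom knots are related by isotopies, crossing changes and changes of framing by $\pm1$. A move of either of the last two kinds is a full twist along a small disk $D$ in the interior of $W$, with $\partial D$ disjoint from the knot. So let $K'$ be obtained from $K$ by such a twist.

Write $W=V_0\otimes W$ and bring $D$, by an ambient isotopy, to a standard position in the cube $V_0$. Join $\partial D$ to the top face of the cube by a vertical arc which misses $K$, and remove a thin neighborhood of this arc and of $\partial D$. The cube becomes a copy of $V_1$ with meridian disk $D$, and $K$ becomes a bottom knot $L$ in $X=V_1\otimes W$. Putting $V_1$ back into the cube without or with a full twist in its handle gives
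\[
K=L\circ(v\otimes\Id_g)\qquad\text{and}\qquad K'=L\circ(v'\otimes\Id_g),
\]
where $v,v'\in\LCob(0,1)$ are the unknot in $V_0$ with framing $0$ and $\pm1$.

Apply \eqref{glue} to $L$ and $v\otimes\Id_g$. The series $Z(X)=\varnothing\otimes Z(W)$ has no $0^+$-leg. Hence all legs of a diagram of $Z(v)$ must be glued to one tree of $\theta(L)$. Each component of such a diagram has at least two legs, and therefore creates a loop. Only the empty diagram of $Z(v)$ contributes, so $\theta(K)=\theta(L)|_{x_0\mapsto0}$. The same argument with $v'$ gives the same value for $\theta(K')$.
\end{proof}

We thus have a map $\theta=\theta_W:\pi_1(W)\to\Lie$. It satisfies $\theta(1)=0$, because the trivial class is represented by $v\otimes W$, and no tree of $\log Z(v\otimes W)$ has legs of both signs.

\subsection{Products and commutators}

For $y\in\pi_1(V_2)$ and $u_1,u_2\in\pi_1(W)$, let $y(u_1,u_2)$ be the image of $y$ under the homomorphism $y_i\mapsto u_i$.

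\begin{lemma}\label{subst}
We have $\theta_W\big(y(u_1,u_2)\big)=\theta_{V_2}(y)|_{x_i\mapsto\theta_W(u_i)}$.
\end{lemma}

\begin{proof}
Choose a bottom tangle $N$ in $W$ whose two components represent $u_1$ and $u_2$, and a bottom knot $K$ in $V_2$ which represents $y$. Then $K\circ N$ represents $y(u_1,u_2)$, and \eqref{glue} reads
\[
Z(W)\sqcup\theta(K\circ N)=\theta(K)\circ Z(N).
\]
Each term of $\theta(K)$ is connected, so any tree of $\log Z(N)$ with two or more negative legs creates a loop. Capping off the other bottom handle shows that the trees whose only negative leg is colored $i^-$ add up to $\theta(u_i)$. We may therefore replace $Z(N)$ by
\[
Z(W)\sqcup\exp_\sqcup\theta(u_1)\sqcup\exp_\sqcup\theta(u_2),
\]
with the root of $\theta(u_i)$ colored $i^-$. If a tree of $\theta(K)$ has $r$ legs colored $i^+$, the $r!$ gluings cancel the factor $1/r!$ of the exponential. Thus $\theta(u_i)$ is grafted onto every $i^+$-leg, which is the stated substitution.
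\end{proof}

\begin{proposition}\label{graded}
For all $r\geq1$, the map $\theta$ sends $\Gamma_r\pi_1(W)$ into $\Lie_{\geq r}$. Taking the part of degree $r$ on $\Gamma_r\pi_1(W)$ defines a homomorphism of graded Lie rings $\gr\,\theta:\gr\,\pi_1(W)\to\Lie$.
\end{proposition}

\begin{proof}
Put $p(x_1,x_2)=\theta_{V_2}(y_1y_2)$ and $c(x_1,x_2)=\theta_{V_2}([y_1,y_2])$. By Lemma \ref{subst},
\begin{equation}\label{pc}
\theta(uu')=p\big(\theta(u),\theta(u')\big)\qquad\text{and}\qquad\theta([u,u'])=c\big(\theta(u),\theta(u')\big).
\end{equation}
In $V_2$ we have $\theta(y_i)=x_i$, since $y_1$ and $y_2$ are represented by $\Id_1\otimes V_1$ and $V_1\otimes\Id_1$. Taking $(u,u')=(y_1,1)$ and $(1,y_2)$ shows that every term of $p-x_1-x_2$ and of $c$ involves both variables. By (Z3), the quadratic part of $p(x_2,x_1)=\theta(y_2y_1)$ is $-\frac12[x_1,x_2]$, so that of $p(x_1,x_2)$ is $\frac12[x_1,x_2]$. The equality $y_1y_2=[y_1,y_2]\,y_2y_1$ gives $p(x_1,x_2)=p\big(c,p(x_2,x_1)\big)$. Comparing quadratic parts, we find that $c$ starts with $[x_1,x_2]$.

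Consequently, if $\theta(u)\in\Lie_{\geq r}$ and $\theta(u')\in\Lie_{\geq r'}$, then \eqref{pc} yields
\[
\theta(uu')\equiv\theta(u)+\theta(u')\mod\Lie_{\geq r+r'},\qquad
\theta([u,u'])\equiv[\theta(u),\theta(u')]\mod\Lie_{>r+r'}.
\]
Every element of $\Gamma_{r+1}\pi_1(W)$ is a product of commutators $[u,u']$ and $[u',u]$ with $u\in\Gamma_r\pi_1(W)$, so the first assertion follows by induction. The first congruence then shows that $\gr\,\theta$ is well defined and additive, and the second shows that it preserves brackets.
\end{proof}

\subsection{Longitudes}

Let $\lambda_j\in\pi_1(W)$ be the class of the curve $\alpha_j$ on the top surface of $W$, that is, the longitude of $\gamma_j^+$.

\begin{proposition}\label{longitude}
Let $k\geq1$ and suppose that $Z(W)=\varnothing+T+(\ideg>k)$, where $T$ is a linear combination of trees of $\ideg$ $k$. Then
\[
\theta(\lambda_j)=\partial_jT+(\deg>k+1).
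\]
\end{proposition}

\begin{proof}
Add to the presentation of $\Id_g=\Sigma\times[-1,1]$ a bottom component $\gamma_0^-$, with its ends to the left of the others, which represents $\alpha_j$ in $\Sigma\times[-1,1]$. This gives a cobordism $E\in\LCob(g,1+g)$ which does not depend on $W$. Since $\gamma_0^-$ is homologous to the meridian of $\gamma_j^-$, the strut part of $\log Z(E)$ is
\begin{equation}\label{struts}
s(0^-,j^-)+\sum_{i=1}^gs(i^+,i^-)+\big(\text{a multiple of }s(0^-,0^-)\big).
\end{equation}

The core of the first factor of $V_1\otimes W$ is the bottom knot $\Id_1\otimes W$, whose Lie series is the strut $x_0=s(0^+,1^-)$. Regarded in $(V_1\otimes W)\circ E=W\circ\Id_g=W$, this knot represents $\lambda_j$. So \eqref{glue} gives
\[
Z(W)\sqcup\theta(\lambda_j)=\big(Z(W)\sqcup x_0\big)\circ Z(E).
\]
In the special case $W=V_g$ we have $\lambda_j=1$ and $Z(W)=\varnothing$, whence $x_0\circ Z(E)=0$. For general $W$ it follows that
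\[
Z(W)\sqcup\theta(\lambda_j)=(T\sqcup x_0)\circ Z(E)+(\ideg>k).
\]
As $T$ already has $\ideg$ $k$, only the struts \eqref{struts} contribute in this degree. There is just one $0^+$-leg, so it must be glued to $s(0^-,j^-)$. The other end of this strut is glued to a $j^+$-leg of $T$, which becomes the root. The struts $s(i^+,i^-)$ act as the identity on the remaining legs. Hence the right-hand side is $\partial_jT+(\ideg>k)$, and we conclude by dividing by $Z(W)$.
\end{proof}

\section{The LMO functor and the Johnson-Levine homomorphisms}\label{sec5}

For $M\in\mathcal{ILC}$, the series $\Zt^{Y,t,+}(M)$ is obtained from $\Zt(M)$ by deleting every diagram which has a strut, a loop or a negative leg. Each strut in $\Zt(M)$ has a negative leg, so
\begin{equation}\label{cap}
\Zt^{Y,t,+}(M)=Z(M)|_{i^-\mapsto0}=Z(V\circ M).
\end{equation}
The \emph{upper tree filtration} of \cite{Ver} is
\[
\mathcal{F}_k\mathcal{C}:=\{M\in\mathcal{ILC}\ |\ \Zt^{Y,t,+}(M)=\varnothing+(\ideg\geq k)\}.
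\]

\begin{theorem}[A. Vera]\label{main}
For every $k\geq1$ we have $\mathcal{F}_k\mathcal{C}=J_k^L\mathcal{C}$. For $M\in J_k^L\mathcal{C}$, and with $x_j$ identified with $j^+$,
\begin{equation}\label{maineq}
\Zt^{Y,t,+}(M)=\varnothing+\eta_k^{-1}\big(\tau_k^L(M)\big)+(\ideg>k).
\end{equation}
\end{theorem}

\begin{proof}
By definition $\mathcal{F}_1\mathcal{C}=\mathcal{ILC}=J_1^L\mathcal{C}$. Assume that $\mathcal{F}_k\mathcal{C}=J_k^L\mathcal{C}$, take $M$ in this set and put $W=V\circ M$. By \eqref{cap} and (Z2), we can write $\Zt^{Y,t,+}(M)=Z(W)=\varnothing+T+(\ideg>k)$, where $T$ is a linear combination of trees of $\ideg$ $k$.

Let $e:\pi'\to\pi_1(W)$ be induced by the inclusion $V\subseteq W$. It sends the core $y_i$, whose homology class is $x_i$, to the class of the component $\gamma_i^-$ in the presentation of $M$. Since $M\in\mathcal{ILC}$, the longitude $m_+(\alpha_j)$ of $\gamma_j^+$ is homologous in $M$ to the meridian $m_-(\alpha_j)$ of $\gamma_j^-$. Thus $\lk(\gamma_i^-,\gamma_j^+)=\delta_{ij}$. By \eqref{linear} and Proposition \ref{graded}, the Lie homomorphism
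\[
\gr\,\theta\circ\gr\,e:\Lie(H')\longrightarrow\Lie
\]
fixes each $x_i$, and so it is the natural inclusion.

Let $u_j\in\pi$ represent $\rho_{k+1}(M)(\alpha_j)$. This means that $m_{+,\#}(\alpha_j)\equiv m_{-,\#}(u_j)$ modulo $\Gamma_{k+2}\pi_1(M)$, and therefore
\[
\lambda_j\equiv e(\iota_\#u_j)\mod\Gamma_{k+2}\pi_1(W).
\]
The element $\iota_\#u_j$ lies in $\Gamma_{k+1}\pi'$ and its class in $\Lie_{k+1}(H')$ is $\tau_k^L(M)(a_j)$. Hence $\lambda_j\in\Gamma_{k+1}\pi_1(W)$, and the part of degree $k+1$ of $\theta(\lambda_j)$ is $\tau_k^L(M)(a_j)$. Comparing with Proposition \ref{longitude}, we obtain
\begin{equation}\label{intrinsic}
\partial_jT=\tau_k^L(M)(a_j)\qquad(1\leq j\leq g).
\end{equation}
By \eqref{tensor} this says that $\eta_k(T)=\tau_k^L(M)$, which is \eqref{maineq}. Finally, $\eta_k$ is injective and $\Lie_{k+1}(H')$ has no torsion, so $T=0$ if and only if $\tau_k^L(M)=0$. Thus $\mathcal{F}_{k+1}\mathcal{C}=J_{k+1}^L\mathcal{C}$, and the induction continues.
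\end{proof}

\begin{remark}\label{sign}
Equality \eqref{intrinsic} does not involve any identification of $H'$ with $A^*$. With our choice $\iota_*(h)\mapsto\omega(\cdot,h)$, it gives the formula of \cite[Theorem 5.4]{Ver} as printed. The definitions in \cite[Section 3]{Ver} are written with the opposite choice $\omega(h,\cdot)$, which negates the tensor \eqref{tensor}. With that choice, our computation puts a minus sign in front of $\tau_k^L(M)$ in \eqref{maineq}. Compare \cite[Theorem E]{Ver2}, where the analogous identity holds up to a sign. The equality of filtrations is not affected.
\end{remark}

The homomorphism $\tau_k^L$ depends only on the inclusion $\Sigma\subseteq V$, so we also recover \cite[Corollary 5.5]{Ver}.

\begin{corollary}
For $M\in J_k^L\mathcal{C}$, the $\ideg$ $k$ part of $\Zt^{Y,t,+}(M)$ is the same for all associators and parenthesizations. Once $j^+$ is replaced by $\iota_*(b_j)$, it is also the same for all systems of meridians and parallels adapted to $V$.
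\end{corollary}

\end{document}
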